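\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\title{$G$-Graded Posner's Theorem for Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any group and $A$ a $G$-semiprime PI algebra over any commutative ring. We prove that every non-zero graded ideal of $A$ contains a non-zero central element whose homogeneous components are pairwise orthogonal and have conjugate degrees. If $A$ is $G$-prime, inverting these elements gives a $G$-simple algebra, with optimal bounds on its size. By constructing $G$-graded central polynomials in every characteristic, we show that central elements of degree $e$ suffice exactly when every non-zero graded ideal meets $A_e$.

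As a consequence, we determine the groups for which the graded Posner theorems stated by Karasik and by Balaba hold, and we settle Karasik's conjecture for every group.
\end{abstract}

\section{Introduction}

Let $\Phi$ be a commutative ring with $1$. All algebras are associative $\Phi$-algebras, possibly without a unit, and $Z(A)$ is the center of $A$. We call $A$ \emph{PI of degree $d$} if it satisfies an identity
\begin{equation}\label{eq:PI}
x_1\cdots x_d=\sum_{1\neq\sigma\in S_d}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)},\qquad\alpha_\sigma\in\Phi .
\end{equation}
Over a field, any non-zero polynomial identity leads to one of this form. Matrix algebras over commutative rings are the basic examples, and a prime PI algebra is never far from one (see \cite{Rowen73,Rowen80}).

\begin{thm}[Posner, Rowen]\label{thm:classical}
Let $A$ be PI of degree $d$. If $A$ is semiprime, then every non-zero ideal of $A$ meets $Z(A)$ non-trivially. If $A$ is prime, then its localization at $Z(A)\setminus\{0\}$ is a central simple algebra of dimension $n^2$ with $n\le d/2$.
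\end{thm}

Now let $A$ be graded by a group $G$ with identity $e$, and put $Z(A)_e=Z(A)\cap A_e$. Karasik \cite[Theorem 1.3]{Karasik} stated that, for residually finite $G$ and in characteristic zero, every non-zero graded ideal of a $G$-semiprime PI algebra meets $Z(A)_e$ non-trivially. He conjectured \cite[Conjecture 4.3]{Karasik} that, for any $G$, the localization of a $G$-prime PI algebra at $Z(A)_e\setminus\{0\}$ is $G$-simple and finite dimensional over the fraction field of $Z(A)_e$. Earlier, Balaba \cite[Theorem 5]{Balaba} had stated a version for all groups in which every non-zero homogeneous central element is inverted. Each of these statements fails for some of the infinite groups it covers.

\begin{example}\label{ex:counter}
Let $\ff$ be a field.
\begin{enumerate}
\item Let $h\in G$ have infinite order, for instance in $G=\mathbb Z$. Grade $A=\ff[t]$ by $\deg t=h$. The graded ideal $tA$ does not meet $Z(A)_e=\ff$.
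\item Suppose no positive power of $h\in G$ commutes with $g\in G$. Put $g_1=e$, $g_2=g$, and grade $A=M_2(\ff[t])$ by $\deg(t^le_{ij})=g_i^{-1}h^lg_j$. The only homogeneous central elements are the constants, so the graded ideal $tA$ contains none except $0$.
\end{enumerate}
\end{example}

In the second example the central element $te_{11}+te_{22}$ is not homogeneous, but it comes close in the following sense.

\begin{defn}
An element $z=\sum_g z_g$ is \emph{quasi-homogeneous} if $z_gz_h=0$ for all $g\ne h$ and the degrees of its non-zero components are conjugate in $G$.
\end{defn}

With these elements, Posner's theorem needs no hypothesis on the group, the grading or the characteristic. For a $G$-graded algebra $D$ and $\frg=(g_1,\dots,g_k)\in G^k$, let $M_\frg(D)$ be $M_k(D)$ with $D_he_{ij}$ in degree $g_i^{-1}hg_j$. A \emph{$G$-division algebra} is a unital graded algebra whose non-zero homogeneous elements are invertible.

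\begin{thm}[$G$-graded Posner's Theorem]\label{thm:main}
Let $G$ be any group and let $A$ be a $G$-graded algebra which is PI of degree $d$.
\begin{enumerate}
\item If $A$ is $G$-semiprime, then every non-zero graded ideal contains a non-zero quasi-homogeneous element of $Z(A)$ with at most $d/2$ non-zero components.
\item If $A$ is $G$-prime, then the non-zero quasi-homogeneous elements of $Z(A)$ form a multiplicative set $S$ of regular elements. The grading extends to $Q=S^{-1}A$, and $Q\cong M_\frg(D)$ for a $G$-division algebra $D$ and some $\frg\in G^k$ with $k\le d/2$. In particular $Q$ is $G$-simple. Moreover, $L=Z(Q)_e$ is a field and $\dim_LQ_g\le\lfloor d/2\rfloor^2$ for all $g\in G$.
\end{enumerate}
\end{thm}

All three bounds are attained (Remark \ref{rem:sharp}). For central elements of degree $e$, the obvious necessary condition turns out to be sufficient.

\begin{thm}\label{thm:e}
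Let $G$ be any group and $A$ a $G$-semiprime PI algebra. The following are equivalent.
\begin{enumerate}
\item[(a)] Every non-zero graded ideal meets $A_e$ non-trivially.
\item[(b)] Every non-zero graded ideal meets $Z(A)_e$ non-trivially.
\item[(c)] For every non-zero graded ideal $I$ there is a multilinear $G$-graded polynomial with integer coefficients whose values on $I$ lie in $Z(A)_e$ and are not all zero.
\end{enumerate}
Suppose these conditions hold. If $A$ is $G$-prime, then $Q$ is the localization of $A$ at $Z(A)_e\setminus\{0\}$. If $Z(A)_e$ is a field, then $A$ is $G$-simple and $A=Q$.
\end{thm}

In particular, every $G$-simple PI algebra has a multilinear graded central polynomial of degree $e$, in any characteristic (see Note \ref{note:zA}).

\begin{rem}
For finite $G$ in characteristic zero, Theorem \ref{thm:e}(b) is due to Karasik \cite{Karasik}, who also pointed out gaps in \cite{Balaba}. We do not use his results. His argument for infinite groups needs every non-zero homogeneous evaluation of a central polynomial to have non-zero $e$-component, and this fails in Example \ref{ex:counter}(1).

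For finite $G$ over any field, Theorem \ref{thm:main}(2) overlaps with Eryashkin's work on finite dimensional Hopf algebras \cite{Eryashkin} (see \cite[Theorem 6.4]{Skryabin}). He shows that the graded symmetric Martindale quotient ring of a $G$-prime PI algebra is $G$-simple and finite dimensional over the $e$-part of its center. That work also passes to an ungraded prime quotient, as we do in Lemma \ref{lem:pi}.

The link between graded PI rings and the permutation property appears in \cite{KO}. Lemma \ref{lem:word} is a uniform version of known facts on cancellative semigroups \cite{Okninski,JO}. Absorbing coefficients of characteristic polynomials into alternating polynomials is the method of Razmyslov and Zubrilin (see \cite{Razmyslov}), and Section \ref{sec:prime} follows the pattern of the Faith--Utumi theorem.
\end{rem}

In the last section we deduce the exact range of the earlier statements.

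\begin{thm}\label{thm:groups}
Let $G$ be a group and $\ff$ any field.
\begin{enumerate}
\item Every non-zero graded ideal of every $G$-semiprime PI $\ff$-algebra contains a non-zero central element of degree $e$ if and only if $G$ is periodic.
\item Every such ideal contains a non-zero homogeneous central element if and only if, for all $g,h\in G$, some positive power of $h$ commutes with $g$.
\item Karasik's conjecture holds for all $G$-prime PI $\ff$-algebras if and only if every abelian subgroup of $G$ is finite.
\end{enumerate}
\end{thm}

The conditions in (1) and (2) also govern the graded Goldie theorems, by work of Kanunnikov \cite{Kanunnikov}; see \cite{GS,Bazhenov} for the related counterexamples in that setting.

\section{$G$-graded structure theorems}

Throughout, $G$ is any group and $(a)$ is the ideal generated by $a$. A graded algebra $A\neq0$ is \emph{$G$-prime} if a product of non-zero graded ideals is never zero; equivalently, $aAb\ne0$ for all non-zero homogeneous $a,b$. A graded algebra is \emph{$G$-semiprime} if it has no non-zero nilpotent graded ideal; equivalently, $aAa\neq0$ for all non-zero homogeneous $a$. A \emph{word over a set $Y$} is a non-empty product of elements of $Y$ and copies of an indeterminate $X$.

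\begin{lem}\label{lem:seq}
Let $a_0,a_1,\dots$ be non-zero homogeneous elements of $A$ with $a_{j+1}\in(a_j)^2$. Let $P$ be maximal among the graded ideals that contain no $a_j$. Then $A/P$ is $G$-prime.
\end{lem}

\begin{proof}
Two graded ideals properly containing $P$ both contain $a_j$ for large $j$. Their product then contains $a_{j+1}\notin P$.
\end{proof}

In a $G$-semiprime algebra every non-zero homogeneous element starts such a sequence, so the $G$-prime ideals intersect in zero.

\begin{assumption}\label{ass}
Until the end of Section \ref{sec:prime}, $A$ is $G$-prime and satisfies \eqref{eq:PI}.
\end{assumption}

\begin{lem}\label{lem:pi}
There are an algebraically closed field $K$, an integer $1\le n\le d/2$ and a homomorphism $\pi:A\to M_n(K)$ such that $\pi(A)$ spans $M_n(K)$ and $\pi$ is injective on each $A_g$.
\end{lem}

\begin{proof}
Let $P$ be maximal among the ideals, graded or not, that contain no non-zero homogeneous element. Two ideals properly containing $P$ contain non-zero homogeneous elements $a$ and $b$. Their product contains $aAb$, and hence a non-zero homogeneous element. So $P$ is prime. Apply Theorem \ref{thm:classical} to $A/P$ and extend scalars to an algebraic closure of the center.
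\end{proof}

\begin{notation}
Let $\Omega=M_n(K)[G]$ be the group algebra with its natural grading. We regard $A$ as a graded subring of $\Omega$ by sending $a\in A_g$ to $\pi(a)g$. We extend $\pi$ to $\Omega$ by $g\mapsto1$; it is injective on each $\Omega_g$. For $Y\subseteq\Omega$, we write $KY$ for the $K$-span of $Y$.
\end{notation}

\begin{note}\label{note:commute}
Two homogeneous elements of $\Omega$ commute whenever their degrees commute and their images under $\pi$ commute.
\end{note}

\begin{lem}\label{lem:corner}
There are a non-zero homogeneous $u\in A$ and an idempotent $\eps\in M_n(K)=\Omega_e$ with the following properties. The matrix $\pi(u)$ is a unit of $\eps M_n(K)\eps$. For $R=uAu$, the image $\pi(R)$ spans $\eps M_n(K)\eps$, and every non-zero homogeneous element of $R$ is a unit of $\eps\Omega\eps$.
\end{lem}

\begin{proof}
Choose a non-zero homogeneous $u_0$ for which the rank $\rho$ of $\pi(u_0)$ is minimal, and a homogeneous $a$ with $u_0au_0\ne0$. Put $u=u_0a$. By minimality $\pi(uu_0)$ has rank $\rho$. So $\pi(u)$ has the same image as $\pi(u_0)$ and acts bijectively on it. Let $\eps$ be the projection onto this image along $\ker\pi(u)$. Then $\pi(u)$ is a unit of $\eps M_n(K)\eps$, and $\pi(R)$ spans $\pi(u)M_n(K)\pi(u)=\eps M_n(K)\eps$. If $r\in R$ is non-zero and homogeneous, then $\pi(r)\in\eps M_n(K)\eps\cong M_\rho(K)$ has rank at least $\rho$, so it is a unit there.
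\end{proof}

We fix $u$, $\eps$ and $R$, and put $T=\{g\in G:R_g\ne0\}$. A product of non-zero homogeneous elements of $R$ is non-zero, so $T$ is a semigroup. Comparing degrees in \eqref{eq:PI} shows that $T$ has the \emph{permutation property} $\mathrm P_d$: for all $t_1,\dots,t_d\in T$ there is $\sigma\ne1$ with $t_1\cdots t_d=t_{\sigma(1)}\cdots t_{\sigma(d)}$. We use one result from group theory.

\begin{thm}[Curzio, Longobardi, Maj and Robinson \cite{CLMR}]\label{thm:CLMR}
A group with property $\mathrm P_d$ for some $d\geq2$ has a subgroup of finite index whose commutator subgroup is finite.
\end{thm}

\begin{lem}\label{lem:word}
The set $H=TT^{-1}$ is a subgroup of $G$ with property $\mathrm P_d$. There is a word $v(X)$ over $T$ such that $t\,v(t)$ is central in $H$ for every $t\in T$.
\end{lem}

\begin{proof}
Let $a,b\in T$ and apply $\mathrm P_d$ to $ab,a^2b,\dots,a^db$. Let $i$ be the first index moved by $\sigma$. Cancelling the first $i-1$ factors and then $a^i$ gives $bT\cap aT\ne\emptyset$. Hence $T^{-1}T\subseteq TT^{-1}$, and $H$ is a group.

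We extend $\mathrm P_d$ to $H$ one position at a time. Suppose it holds for all tuples whose first $j-1$ entries lie in $H$ and whose other entries lie in $T$. Fix all entries of such a tuple except the $j$-th, and put $st^l$ in that position, where $s,t\in T$ and $l\in\mathbb Z$. For a given $\sigma\ne1$, invariance of the product is an equation $t^{-l}\alpha t^l=\beta$ with $\alpha,\beta\in H$ fixed. Its solutions $l$ form a coset of a subgroup of $\mathbb Z$, or the empty set. These finitely many sets cover all $l\ge0$. The infinite ones therefore cover all large $l$. Their union is periodic, so it contains $l=-1$, as required.

By Theorem \ref{thm:CLMR}, $H$ has a subgroup $H_0$ of finite index with $H_0'$ finite. Let $H_1$ be the intersection of the $H$-conjugates of $C_{H_0}(H_0')$. It is normal of finite index, and $H_1'$ is finite and central in $H_1$. So $h^N\in Z(H_1)$ for all $h\in H$, where $N=|H_1'|\,[H:H_1]$.

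The image of $T$ in the finite group $H/H_1$ is a generating subsemigroup, so it is the whole group. Choose coset representatives $t_1,\dots,t_r\in T$, and choose $b\in\bigcap_it_iT$, say $b=t_ib_i$ with $b_i\in T$. For $t\in T$ put
\[
\nu(t)=\prod_{i=1}^r t_i^{-1}(bt)^Nt_i=\prod_{i=1}^r b_i\,t\,(bt)^{N-1}t_i .
\]
The factors lie in $Z(H_1)$ and are permuted by conjugation in $H$. So $\nu(t)$ is central in $H$. In particular $\nu(t)=b_1^{-1}\nu(t)b_1$, and this has the form $t\,v(t)$ for a word $v$ over $T$ that does not depend on $t$.
\end{proof}

\section{Central polynomials}

\subsection{The Capelli polynomial}

For $\bar x=(x_1,\dots,x_m)$ and $\bar y=(y_0,\dots,y_m)$ put
\[
\Cp_m(\bar x;\bar y)=\sum_{\sigma\in S_m}\sgn(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(m)}y_m .
\]
For an operator $\varphi$, let $\Cp_m^{(j)}(\varphi;\bar x;\bar y)$ be the sum, over all $j$-element sets $J\subseteq\{1,\dots,m\}$, of $\Cp_m(\bar x;\bar y)$ with $x_i$ replaced by $\varphi(x_i)$ for $i\in J$.

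\begin{lem}\label{lem:cap}
Let $K$ be a field.
\begin{enumerate}
\item Matrices $x_1,\dots,x_m\in M_n(K)$ are linearly independent if and only if $\Cp_m(\bar x;\bar y)\ne0$ for some $\bar y$.
\item Let $W\subseteq M_n(K)$ have dimension $m$, let $\varphi\in\End_K(W)$, and write $\det(\lambda+\varphi)=\sum_j\chi_j(\varphi)\lambda^{m-j}$. For $x_1,\dots,x_m\in W$ we have
\begin{gather}
\Cp^{(j)}_m(\varphi;\bar x;\bar y)=\chi_j(\varphi)\Cp_m(\bar x;\bar y),\label{eq:absorb}\\
\sum_{j=0}^{m-1}(-1)^j\chi_j(\varphi)\varphi^{m-j}=(-1)^{m+1}\det(\varphi)\,\mathrm{id}_W.\label{eq:CH}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial is alternating in $\bar x$, so it vanishes on dependent matrices. For independent matrices, consider $\sum_\sigma\sgn(\sigma)\psi_1(x_{\sigma(1)})\cdots\psi_m(x_{\sigma(m)})$. This is multilinear in $\psi_i\in\End_K(M_n(K))$, and it equals $1$ when $\psi_i(x_j)=\delta_{ij}1$. It is a value of $\Cp_m(\bar x;\cdot)$ when each $\psi_i$ has the form $w\mapsto awb$. Such maps span $\End_K(M_n(K))$, so some value is non-zero.

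(2) Applying $\lambda+\varphi$ to every $x_i$ multiplies $\Cp_m$ by $\det(\lambda+\varphi)$. Comparing coefficients gives \eqref{eq:absorb}. Equation \eqref{eq:CH} is the Cayley--Hamilton theorem.
\end{proof}

\subsection{A central polynomial with coefficients in $R$}

\begin{prop}\label{prop:C}
There are an integer combination $C(X)$ of words over $R$, each involving $X$, and a word $w(X)$ over $G$ with the following property. For every non-zero homogeneous $s\in R$, the element $C(s)$ is non-zero, lies in $Z(R)\cap sR$, and is homogeneous of degree $w(\deg s)$.
\end{prop}

\begin{proof}
Let $W$ be the span of the $\pi(R_\gamma)$ with $\gamma\in Z(H)$. It is a finite dimensional subalgebra of $\eps M_n(K)\eps$. By Lemmas \ref{lem:corner} and \ref{lem:word} it contains a unit of that algebra, so $\eps\in W$.

Choose homogeneous $x_1,\dots,x_m\in R$, with degrees in $Z(H)$, whose images form a basis of $W$. By Lemma \ref{lem:cap}(1), applied in $\eps M_n(K)\eps$, there are homogeneous $y_0,\dots,y_m\in R$ with $f=\Cp_m(\bar x;\bar y)\ne0$. The element $f$ is homogeneous, because the degrees of the $x_i$ are central. Replace each letter of the word $v$ of Lemma \ref{lem:word} by a non-zero element of $R$ of that degree, and call the resulting word over $R$ again $v$.

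For $s\in R$ put $r=sf\,v(sf)$. Let $\varphi$ be left multiplication by $r$, let $f_j=\Cp_m^{(j)}(\varphi;\bar x;\bar y)\in R$, and define
\[
C(s)=\sum_{j=0}^{m-1}(-1)^j\,s\,f_j\,v(sf)\,r^{m-1-j}\in sR .
\]
This expression has the required form as a function of $s$.

Let $s$ be non-zero and homogeneous. Then $r$ is non-zero and homogeneous, and $\gamma=\deg r$ lies in $Z(H)$. Each $f_j$ has degree $\gamma^j\deg f$. So every summand has degree $\gamma^m$, which is a fixed word in $\deg s$. Let $\bar\varphi$ be left multiplication by $\pi(r)$ on $W$. It is injective, since $\pi(r)$ is a unit. By \eqref{eq:absorb}, and by \eqref{eq:CH} applied to $\eps\in W$,
\[
\pi(C(s))=\sum_{j=0}^{m-1}(-1)^j\chi_j(\bar\varphi)\,\pi(r)^{m-j}=(-1)^{m+1}\det(\bar\varphi)\,\eps\ne0 .
\]
By Note \ref{note:commute}, $C(s)$ is central in $R$.
\end{proof}

\section{$G$-graded Posner's theorem}

\subsection{The $G$-prime case}\label{sec:prime}

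\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
\emph{Step 1: the algebra $D$.} Let $\ZZ$ be the multiplicative set of non-zero homogeneous elements of $Z(R)$, and put
\[
D=\{rc^{-1}:r\in R,\ c\in\ZZ\}\subseteq\eps\Omega\eps .
\]
This is a graded subring with unit $\eps$. If $s\in R$ is non-zero and homogeneous, then $s^{-1}=(s^{-1}C(s))\,C(s)^{-1}$ lies in $D$ by Proposition \ref{prop:C}. So $D$ is a $G$-division algebra, and its support is $H$.

\emph{Step 2: matrix units.} Put
\[
V=\{pc^{-1}:p\in Au,\ c\in\ZZ\},\qquad V^*=\{c^{-1}q:q\in uA,\ c\in\ZZ\}.
\]
These are graded right and left $D$-modules respectively, and $V^*V\subseteq D$. Since $\pi(uA)$ spans $\eps M_n(K)$, we have $V^*p\neq0$ for every non-zero homogeneous $p\in V$.

Let $p_1,\dots,p_k\in Au$ be homogeneous and right independent over $D$. Consider the map $V^*\to D^k$ given by $q\mapsto(qp_1,\dots,qp_k)$. It is a graded map of left $D$-modules, once the degrees in $D^k$ are suitably shifted. If it were not onto, a non-zero homogeneous functional would vanish on its image. Then $V^*$ would annihilate a non-zero homogeneous element $\sum_jp_jd_j$ with $d_j\in D$, which is impossible. So there are $p_i^*\in V^*$ of degree $g_i:=(\deg p_i)^{-1}$ with $p_i^*p_j=\delta_{ij}\eps$.

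The elements $p_ip_i^*\in\Omega_e=M_n(K)$ are non-zero orthogonal idempotents, so $k\le n\le d/2$. Take $k$ maximal. Then the $p_i$ form a basis of $V$, and $E=\sum_ip_ip_i^*$ satisfies $Ep=p$ for all $p\in V$. Since $\pi(Au)$ spans $M_n(K)\eps$, it follows that $E=1$. Hence
\[
Q=\sum_{i,j}p_iDp_j^*\cong M_\frg(D),\qquad \frg=(g_1,\dots,g_k),
\]
where $p_i\,d'\,p_j^*$ corresponds to $d'e_{ij}$. This algebra is $G$-simple. It contains $A$ as a graded subring, because
\begin{equation}\label{eq:entries}
a=\sum_{i,j}p_i\,(p_i^*ap_j)\,p_j^*\qquad\text{and}\qquad p_i^*ap_j\in D\qquad(a\in A).
\end{equation}

\emph{Step 3: $Q=S^{-1}A$.} The center of $Q$ consists of the scalar matrices $\hat c=\sum_ip_icp_i^*$ with $c\in Z(D)$. If $c\neq0$ is homogeneous, then $\hat c$ is an invertible quasi-homogeneous element. Conversely, the homogeneous components of $\hat c$ are diagonal matrices, and their $(1,1)$ entries are the components of $c$. So if $\hat c$ is quasi-homogeneous, then the components of $c$ are orthogonal, and $c$ is homogeneous.

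Fix $c_0\in\ZZ$ such that $q_i:=c_0p_i^*\in uA$ for all $i$. For $c\in\ZZ$ and $d'\in D$ with $cd'\in R$, we have
\[
\widehat{cc_0}=\sum_ip_icq_i\in A,\qquad\widehat{cc_0}\cdot p_id'p_j^*=p_i(cd')q_j\in A .
\]
Thus every element of $Q$ has the form $z^{-1}a$, with $a\in A$ and $z=\widehat{cc_0}\in S$. In particular $Z(A)\subseteq Z(Q)$. So $S$ is the set of those $\hat c\in A$ for which $c\in Z(D)$ is non-zero and homogeneous. It is a multiplicative set of units of $Q$, and $Q=S^{-1}A$.

\emph{Step 4: dimensions.} Since $Q$ is $G$-simple, $L=Z(Q)_e$ is a field. It centralizes $\pi(A)$, so $L\subseteq K\cdot1$. We claim that $K\otimes_LQ$ is $G$-simple.

In a non-zero graded ideal, choose a non-zero homogeneous element $\sum_{j=1}^r\lambda_j\otimes a_j$ with $r$ minimal. The $\lambda_j$ are then independent over $L$. As $1\in Qa_1Q$, multiplying on both sides by homogeneous elements and adding allows us to assume that $a_1=1$ and all $a_j\in Q_e$. The commutator with a homogeneous element of $Q$ is homogeneous and shorter, hence zero. So all $a_j$ lie in $L$, and our element is $\lambda\otimes1$ with $\lambda\ne0$. This proves the claim.

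It follows that $K\otimes_LQ\to KQ\subseteq\Omega$ is a graded isomorphism. Hence $KQ$ is $G$-simple and $\dim_LQ_g\le n^2\le\lfloor d/2\rfloor^2$.
\end{proof}

\begin{note}\label{note:zA}
For $z\in S$, the ideal $zA$ contains a non-zero graded ideal: it contains $zz_g=z_g^2\ne0$ for any non-zero component $z_g$. So if $A$ is $G$-simple, then $zA=A$ for all $z\in S$. In that case $A=Q$ is unital and satisfies condition (a) of Theorem \ref{thm:e}.
\end{note}

To pass to $G$-semiprime algebras, we record that the central elements above come from a single formula.

\begin{defn}
A \emph{pattern} over a graded algebra $B$ consists of $F_1,\dots,F_k$ and $w_1,\dots,w_k$, with $k\le d/2$. Here each $F_i$ is an integer combination of words over $B$ that involve $X$, and each $w_i$ is a word over $G$. Put $F=\sum_iF_i$. The pattern is \emph{central} if the elements
\begin{equation}\label{eq:obstr}
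F_i(a)-F_i(a)_{w_i(g)},\qquad F_i(a)F_j(a)\quad(i\ne j),\qquad[F(a),b]
\end{equation}
vanish for all $g\in G$, $a\in B_g$ and $b\in B$.
\end{defn}

\begin{prop}\label{prop:pattern}
The algebra $A$ has a central pattern such that every non-zero graded ideal contains a homogeneous element $a$ with $F(a)\neq0$.
\end{prop}

\begin{proof}
Put $F_i(X)=p_i\,C(uXu)\,q_i$ and $w_i(X)=\deg p_i\cdot w(\deg u\cdot X\cdot\deg u)\cdot\deg q_i$. Let $a$ be homogeneous. If $uau=0$, then every $F_i(a)$ is zero. Otherwise $c=C(uau)\in\ZZ$, and $F_i(a)$ is the matrix $cc_0e_{ii}$. So $F(a)=\widehat{cc_0}$ is central and non-zero. Finally, $uIu\ne0$ for every non-zero graded ideal $I$, since $A$ is $G$-prime.
\end{proof}

The next statement is used for central elements of degree $e$.

\begin{prop}\label{prop:KA}
If every non-zero graded ideal of $A$ meets $A_e$ non-trivially, then $KA=KQ$. In particular, $KA$ is unital and $G$-simple.
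\end{prop}

\begin{proof}
We first show that $T$ is a group. Let $\Theta$ be the finite set of those elements $\deg q_i\cdot\deg p_j$ that lie in $T$. Fix $t\in T$. For $\tau\in\Theta$ and $0\neq s\in R_{\tau t}$, the element $C(s)\in\ZZ$ has degree in $\tau tT$. Multiplying such elements, we find $c\in\ZZ$ with $\deg c\in\tau tT$ for all $\tau\in\Theta$.

The graded ideal $ARcRA$ contains $c^5\neq0$, so it contains a non-zero element $a$ of degree $e$. By \eqref{eq:entries}, some $q_iap_j$ is non-zero. This element lies in $RcR\subseteq cR$, so its degree $\tau=\deg q_i\cdot\deg p_j$ lies in $(\deg c)T$. Therefore $\tau\in\Theta$ and $\tau\in\tau tT$. Thus $t^{-1}\in T$.

Now let $s\in R$ be non-zero and homogeneous. Choose a non-zero $s'\in R$ of degree $(\deg s)^{-1}$. Then $ss'$ is a unit of the finite dimensional algebra $\eps M_n(K)\eps$. Its inverse is therefore a $K$-linear combination of its positive powers, and $s^{-1}=s'(ss')^{-1}\in KR$. Hence $D\subseteq KR$, and $Q=\sum_{i,j}p_iDq_j\subseteq KA$.
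\end{proof}

\subsection{The $G$-semiprime case}

We now drop Assumption \ref{ass}. The pattern of Proposition \ref{prop:pattern} varies with the $G$-prime quotient. We deal with this by choosing a generic quotient, in the manner of the Baire category theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $I\neq0$ be a graded ideal. It suffices to find a non-zero $z\in I\cap Z(A)$ that is a sum of at most $d/2$ pairwise orthogonal homogeneous elements. Indeed, centrality of $z$ means that $z_ga=az_{t^{-1}gt}$ for all $g,t\in G$ and $a\in A_t$. So the sum of the components of $z$ over any one conjugacy class is again central, and it lies in $I$.

We first reduce to the countable case. Replace $\Phi$ by the subring generated by the $\alpha_\sigma$. Build a chain of countable graded subalgebras, starting with the one generated by a non-zero homogeneous element of $I$. At each stage adjoin, for every non-zero homogeneous $a$ already present, a homogeneous $b$ with $aba\ne0$. Also adjoin, for every $a\notin Z(A)$ already present, a homogeneous $b$ with $[a,b]\ne0$. The union $A'$ is countable and $G$-semiprime, $I\cap A'\ne0$, and $Z(A')\subseteq Z(A)$. Replacing $A$ by $A'$ and $G$ by the subgroup generated by its support, we may assume that $A$ and $G$ are countable.

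Enumerate the patterns over $A$. Let $J_l$ be the graded ideal generated by the homogeneous components of all the elements \eqref{eq:obstr} for the $l$-th pattern, where $l\ge1$. Choose a non-zero homogeneous $a_0\in I$. Recursively choose a non-zero homogeneous $a_l\in(a_{l-1})^2$, taking it inside $J_l$ whenever $(a_{l-1})^2\cap J_l\neq0$. Then for every $l\geq1$,
\begin{equation}\label{eq:dich}
a_l\in J_l\qquad\text{or}\qquad(a_l)\cap J_l=0 .
\end{equation}

Let $P$ be the ideal given by Lemma \ref{lem:seq}. Apply Proposition \ref{prop:pattern} to $A/P$, and lift the resulting pattern to $A$. Say it is the $l$-th pattern. It is central modulo $P$, so $J_l\subseteq P$. Since $a_l\notin P$, \eqref{eq:dich} gives $(a_l)\cap J_l=0$.

The image of $(a_l)$ in $A/P$ is a non-zero graded ideal. So there is a homogeneous $a\in(a_l)$ with $F(a)\notin P$. For this $a$, all the elements \eqref{eq:obstr} lie in $(a_l)\cap J_l=0$. Hence $z=F(a)\in I$ is as required.
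\end{proof}

\subsection{Central polynomials of degree $e$}

\begin{proof}[Proof of Theorem \ref{thm:e}]
Clearly (c) implies (b), and (b) implies (a). Assume (a), and let $I\neq0$ be a graded ideal.

\emph{Step 1: a family of prime ideals.} Let $\mathcal P$ be the set of $G$-prime ideals $P$ such that $A/P$ satisfies (a). Given a non-zero homogeneous $a$, condition (a) provides non-zero elements $a_0\in(a)$ and $a_{j+1}\in(a_j)^2$, all of degree $e$. The ideal $P$ of Lemma \ref{lem:seq} does not contain $a$. Every larger graded ideal contains some $a_j$, so $P\in\mathcal P$. Thus $\bigcap\mathcal P=0$.

For each $P\in\mathcal P$, apply Lemma \ref{lem:pi} to $A/P$ and put $B_P=K(A/P)$. Here $K$ and $n$ depend on $P$. By Proposition \ref{prop:KA}, $B_P$ is $G$-simple, and $W_P=(B_P)_e\subseteq M_n(K)$ contains $1$. Let $m$ be the largest value of $\dim_KW_P$ among the $P\in\mathcal P$ with $I\not\subseteq P$.

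\emph{Step 2: the polynomial.} For $l=1,\dots,m$, take disjoint sets of graded variables
\[
\bar x^l=(x^l_1,\dots,x^l_m),\qquad\bar y^l=(y^l_0,\dots,y^l_m),\qquad b_l .
\]
We require that $\deg x_i^l=e$ and $\deg(y^l_0\cdots y^l_mb_l)=e$; the degrees are otherwise chosen in Step 3. With commuting indeterminates $t_1,\dots,t_m$, put
\[
\varphi_l(\xi)=\Cp_m(\bar x^l;\bar y^l)\,\xi\,b_l,\qquad\varphi=\sum_lt_l\varphi_l .
\]
Let $\Psi$ be the coefficient of $t_1\cdots t_m$ in
\begin{equation}\label{eq:Psi}
\sum_{j=0}^{m-1}(-1)^j\sum_{l=1}^mt_l\,\Cp_m^{(j)}(\varphi;\bar x^l;\bar y^l)\;\varphi^{m-1-j}(1)\;b_l .
\end{equation}
Each factor $t_l$ comes with exactly one occurrence of each variable of the $l$-th set. So $\Psi$ is multilinear. It has integer coefficients and is homogeneous of degree $e$.

Evaluate $\Psi$ on $I$ and reduce modulo $P\in\mathcal P$. If $I\subseteq P$, the result is zero. Otherwise each $\varphi_l$ acts on $W_P$. If $\dim W_P<m$, then every Capelli factor in \eqref{eq:Psi} vanishes. If $\dim W_P=m$, then by \eqref{eq:absorb} and \eqref{eq:CH} the image of \eqref{eq:Psi} under $\pi$ is
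\begin{equation}\label{eq:det}
\sum_{j=0}^{m-1}(-1)^j\chi_j(\varphi)\,\varphi^{m-j}(1)=(-1)^{m+1}\det\Big(\sum_lt_l\varphi_l|_{W_P}\Big)\cdot1 .
\end{equation}
In every case, Note \ref{note:commute} shows that the value of $\Psi$ is central modulo $P$. Since $\bigcap\mathcal P=0$, it lies in $Z(A)_e$.

\emph{Step 3: a non-zero value.} Choose $P\in\mathcal P$ with $I\not\subseteq P$ and $\dim W_P=m$, and write $B=B_P$. Let $\mathcal M\subseteq\End_K(W_P)$ be the algebra spanned by the maps $\xi\mapsto a\xi b$ with $a\in B_g$, $b\in B_{g^{-1}}$ and $g\in G$. Since $B$ is $G$-simple, $\mathcal M\xi=W_P$ for all $0\neq\xi\in W_P$. By Burnside's theorem, $\mathcal M=\End_K(W_P)$.

Consider the values $\Cp_m(\bar x;\bar y)$ with $x_i\in B_e$ and $y_j\in B$ homogeneous. They span a graded ideal of $B$, which is non-zero by Lemma \ref{lem:cap}(1). So they span $B$. The image of $I$ also spans a non-zero graded ideal, so it spans $B$ too. Therefore the operators $\varphi_l$, taken over all admissible degrees and all evaluations in $I$, span $\End_K(W_P)$.

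The coefficient of $t_1\cdots t_m$ in $\det(\sum_lt_l\psi_l)$ is multilinear in $\psi_1,\dots,\psi_m\in\End_K(W_P)$. It equals $1$ when the $\psi_l$ are the diagonal matrix units. So it is non-zero for some choice of degrees and some evaluation in $I$. By \eqref{eq:det}, the corresponding value of $\Psi$ is non-zero. This proves (c).

\emph{Step 4: the last assertions.} Let $A$ be $G$-prime and $z\in S$. By Note \ref{note:zA} and (b), $zA$ contains a non-zero element of $Z(A)_e$. So inverting $Z(A)_e\setminus\{0\}\subseteq S$ inverts all of $S$.

Finally, suppose that $Z(A)_e$ is a field with identity $\eta$. By (b), every non-zero graded ideal contains $\eta$. The graded ideal $\{a-\eta a:a\in A\}$ does not, so it is zero and $\eta=1$. Hence $A$ is $G$-simple, and $A=Q$ by Note \ref{note:zA}.
\end{proof}

\section{A consequence: the groups for which the earlier statements hold}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
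In (1) and (2), necessity follows from Example \ref{ex:counter}. For sufficiency, let $z\ne0$ be a quasi-homogeneous central element of the given ideal. It is not nilpotent. Indeed, it has a non-zero image in some $G$-prime quotient, and that image is regular by Theorem \ref{thm:main}(2).

Write the degrees of the components of $z$ as $t_i^{-1}ht_i$. Orthogonality gives $z^N=\sum_gz_g^N$, and the summands have degrees $t_i^{-1}h^Nt_i$. If $G$ is periodic, choose $N\geq1$ with $h^N=e$. Under the condition in (2), choose $N\geq1$ such that $h^N$ commutes with all the $t_i$. Then $z^N$ is a non-zero central element of the ideal, of degree $e$ or $h^N$ respectively.

(3) If $U\le G$ is infinite and abelian, then the group algebra $A=\ff U$ is $G$-simple, commutative, and infinite dimensional over $Z(A)_e=\ff$. So the conjecture fails.

Conversely, suppose all abelian subgroups of $G$ are finite, and let $A$ be $G$-prime and PI. Then $G$ is periodic. By (1) and Theorem \ref{thm:e}, $Q$ is the localization of $A$ at $Z(A)_e\setminus\{0\}$, and so $L$ is the fraction field of $Z(A)_e$.

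The group $H_1$ in the proof of Lemma \ref{lem:word} has a finite commutator subgroup, so each of its elements has a centralizer of finite index. A maximal abelian subgroup of $H_1$ is finite and equals its own centralizer in $H_1$, so it has finite index. Thus $H_1$ and $H$ are finite. The support of $Q$ is $\bigcup_{i,j}g_i^{-1}Hg_j$, which is then finite. Hence $\dim_LQ<\infty$ by Theorem \ref{thm:main}(2).
\end{proof}

The same argument shows that, under the condition in (2), every $z\in S$ has a homogeneous power. For these groups, $Q$ is therefore obtained by inverting homogeneous central elements only.

\begin{rem}\label{rem:sharp}
The bounds in Theorem \ref{thm:main} are optimal. By the Amitsur--Levitzki theorem, $M_n(\ff[t])$ is PI of degree $d=2n$. With the trivial grading, $k=n$ and $\dim_LQ_e=n^2$. Now let $G$ be free on $h,g_1,\dots,g_n$, and put $\deg(t^le_{ij})=g_i^{-1}h^lg_j$. Then every non-zero central element of the graded ideal generated by $t$ has at least $n$ components.

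Nor is it enough, for any infinite $G$, to assume only that $A_e$ is PI. Let $A$ be the skew group algebra of $G$ over $\ff[x_g:g\in G]$, where $G$ permutes the variables by left translation. Then $A$ is $G$-prime, it satisfies (a), and $A_e$ is commutative. However $Z(A)=\ff$, so the graded ideal generated by the variables contains no non-zero central element.
\end{rem}

\end{document}
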